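\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\chara}{char}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BO}{\mathbb{B}_{\mathcal{O}}}
\newcommand{\CO}{\mathbb{C}_{\mathcal{O}}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\oo}{\mathfrak{o}}

\begin{document}

\title{Disconnected Border Basis Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreuzer and Robbiano joined the radical points of a border basis scheme to
its monomial point by explicit flat families, as a step towards the problem
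of whether these schemes are connected. We solve this problem in the
negative, over every field and for every number $n\ge4$ of indeterminates.
To begin with, we study a family of 0-dimensional ideals on the cone over a
smooth quadric surface. Next we construct an order ideal which is a basis
modulo the general member of this family, but modulo none of the degenerate
limits. Finally, we show that the family gives rise to a connected component
which does not meet the principal component.
\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}
{\it You can't get there from here.}\\
{\rm (New England saying)}
\end{flushright}

Let $K$ be a field and $\OO$ an order ideal of $\mu$ terms in
$K[x_1,\dots,x_n]$. The border basis scheme $\BO$ is the affine open
subscheme of $\Hilb^\mu(\mathbb A^n)$ which parametrizes the ideals modulo
which $\OO$ is a basis. The Hilbert scheme is connected by Hartshorne's
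theorem~\cite{H}. Is the same true for $\BO$?

This question was raised by Robbiano in~\cite[Question~2]{R1}, and it is one
of the motivations of the paper~\cite{KR2}. There Kreuzer and Robbiano
parametrize the principal component $\CO$ near its radical points and
connect each of these points to the {\it monomial point}, which represents
the ideal generated by the border of $\OO$. The obstacle to going further is
that a Gr\"obner degeneration may leave $\BO$. The answer is positive for
$n\le2$, where the Hilbert scheme is irreducible~\cite{F}, and for order
ideals with a maxdeg border (see~\cite[Remark~7.3]{KR3}). The general case
is listed as open in~\cite{KR3} and in the survey~\cite[Section~8]{R2} of
July 2026. Our main result shows that the construction of~\cite{KR2} cannot
be extended to all points of $\BO$.

\begin{theorem}\label{main}
Let $K$ be any field, let $n\ge4$, $e\ge37$ and $d>\binom e2$. There is an
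order ideal $\OO$ in $K[x_1,\dots,x_n]$, consisting of $\frac12ed(e+d)$
terms, such that $\BO$ is not connected.
\end{theorem}

Thus the only number of indeterminates for which the question remains open
is $n=3$. We do not settle this case (see Remark~\ref{three}), and we have
not tried to minimize $\mu$.

Let us describe the proof and its sources. In Section~2 we introduce
{\it Segre ideals} in $K[w,x,y,z]$ and bound their tangent spaces. They
generalize the ideals $(x,y)^{n_1}+(z,w)^{n_2}+(xz-yw)$, which were shown to
have trivial negative tangents by Satriano and Staal~\cite{SS}.
In Section~3 we construct $\OO$. Its building blocks are initial ideals of
skew lines on a quadric. The degeneration behind them is a variant of the
specialization of such lines to an extremal curve found by Lella and
Schlesinger~\cite{LS}. The point is to use incompatible term orderings in
different degrees. In one degree $\OO$ prefers $x^{e-2}$ to $wx$, and in
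another it prefers $w$ to $x^2$.

Section~4 is the heart of the paper. There we turn these two preferences into
contradictory inequalities for an arbitrary degeneration of the quadric, and
conclude that the Segre ideals form a closed subset of $\BO$. In Section~5 we
enlarge this subset to a connected component. The local part of this last
step is Jelisiejew's method of trivial negative tangents
(see~\cite[Theorem~4.5]{J}), of which we include a short proof in our setting.

For the basic properties of border basis schemes we refer to~\cite{KR1}
and~\cite{KR2}. Up to the proof of Theorem~\ref{main}, the field $K$ is
algebraically closed, of arbitrary characteristic.

\section{Segre Ideals}

We fix $e\ge37$ and $d>\binom e2$, and we let $\sigma=d+e-2$. Let
$P=K[w,x,y,z]$, $S=K[s,t]$ and $T=K[u,v]$ be standard graded, and let
$R=\bigoplus_kS_k\otimes T_k\subset K[s,t,u,v]$.

\begin{definition}
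A {\bf frame} is a linear isomorphism $\theta:P_1\to R_1$. It extends to a
surjection $\theta:P\to R$ whose kernel is generated by the equation $Q$ of a
smooth quadric. For a homogeneous ideal $\dd\subset S$ we let
$$I(\theta,\dd)=\theta^{-1}\Big(\bigoplus_k\dd_k\otimes T_k\Big).$$
If $\dd=(f,g)$ with coprime forms $f,g$ of degrees $e$ and $d$, then
$I(\theta,\dd)$ is called a {\bf Segre ideal}.
\end{definition}

For a Segre ideal $I$, the ring $D=S/\dd$ is Gorenstein with socle degree
$\sigma$, and $(P/I)_k=D_k\otimes T_k$. We have $\dim D_k=k+1$ for $k<e$ and
$\dim D_k=e$ for $e-1\le k\le d-1$. Moreover,
$$\dim D_{k_r}=r\qquad\text{for } k_r:=\sigma+1-r,\quad 1\le r\le e.$$
Notice that $k_e=d-1$. By the symmetry of the Hilbert function of $D$, the
colength of $I$ is $\mu=ed(\frac\sigma2+1)=\frac12ed(e+d)$.

Let $Z\subset\Hilb^\mu(\mathbb A^4)$ be the set of Segre ideals. It is the
image of the irreducible variety of triples $(\theta,f,g)$. The quadric
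depends on $9$ parameters, and for a fixed frame the ideal $\dd$ depends on
$e+(e-1)$ parameters. Hence $\dim Z\ge2e+8$.

\begin{proposition}\label{tangent}
Let $I$ be a Segre ideal and $N=\Hom_P(I,P/I)$.
\begin{enumerate}
\item[(a)] We have $N_j=0$ for $j\le-2$.
\item[(b)] The four partial derivatives form a basis of $N_{-1}$.
\item[(c)] We have $\dim N_0\le2e+8$.
\end{enumerate}
\end{proposition}

\begin{proof}
We identify $P_1$ with $R_1$. Let $\varphi\in N_j$ with $j\le0$, and suppose
first that $\varphi(Q)=0$. Then $\varphi$ factors through the ideal of $R$
generated by $fT_e$ and $gT_d$. Let $F\in\{f,g\}$ have degree $m$, and define
$\psi:T_m\to D_{m+j}\otimes T_{m+j}$ by $\psi(p)=\varphi(Fp)$. For
$q\in T_{m-1}$ and $\xi\in S_1$, the relation $(\xi v)(Fuq)=(\xi u)(Fvq)$ yields
$$\xi\cdot\big(v\psi(uq)-u\psi(vq)\big)=0\quad\text{in } D\otimes T.$$
Since $D$ has no socle in degree $m+j<\sigma$, we get $v\psi(uq)=u\psi(vq)$.
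Hence $u^m\psi(p)=p\,\psi(u^m)$ for all $p\in T_m$. Taking $p=v^m$ shows that
$u^m$ divides $\psi(u^m)$. So $\psi=0$ if $j<0$, and $\psi$ is the
multiplication by an element of $D_m$ if $j=0$.

Thus the map $N_j\to(P/I)_{j+2}$ given by $\varphi\mapsto\varphi(Q)$ is
injective for $j<0$, and for $j=0$ its kernel has dimension at most
$\dim D_e+\dim D_d=2e-1$. As $\dim(P/I)_2=9$, we obtain~(c). As the partial
derivatives of $Q$ are a basis of $P_1$, we obtain~(b).

For~(a) it remains to show that $\varphi(Q)\in K$ vanishes if $j=-2$. Write
$f=\xi_1\cdots\xi_e$ with $\xi_i\in S_1$. In $P$ we form the products
$G=(\xi_2u)\cdots(\xi_eu)$, $F_u=(\xi_1u)G$ and $F_v=(\xi_1v)G$. Then
$F_u,F_v\in I$, and for $\xi\in S_1$ we have
$(\xi u)F_v-(\xi v)F_u=c_\xi\,QG$, where $c_\xi\in K$ vanishes exactly for
$\xi\in K\xi_1$. Applying $\varphi$, we get
$$\xi\cdot\big(u\varphi(F_v)-v\varphi(F_u)\big)=c_\xi\,\varphi(Q)\,\theta(G)$$
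in $(P/I)_{e-1}=R_{e-1}$. The choice $\xi=\xi_1$ shows that the bracket is
zero, and any $\xi\notin K\xi_1$ then gives $\varphi(Q)=0$.
\end{proof}

The next lemma lets us recognize complete intersections from a monomial basis.

\begin{lemma}\label{recognize}
Let $\dd\subset S$ be a homogeneous ideal with the Hilbert function of a
complete intersection of degrees $e$ and $d$. Suppose that, for
$r=1,\dots,e-1$, the ideal $I(\theta,\dd)$ contains no polynomial
$\Phi z^{k_r-r}$ with $0\ne\Phi\in K[x,y,z]_r$. Then $I(\theta,\dd)$ is a
Segre ideal.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a linear functional on $S_\sigma$ with kernel $\dd_\sigma$.
The forms $F$ satisfying $\Lambda(FS_{\sigma-\deg F})=0$ span a Gorenstein
ideal $\dd'\supseteq\dd$ of socle degree $\sigma$. It has codimension two, so
it is a complete intersection (see~\cite[Corollary~21.20]{E}). Thus
$\dd'=(f',g')$ with $\deg f'=r$ and $\deg g'=\sigma+2-r$, where
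$1\le r\le e$. If $r=e$, then $\dd=\dd'$ and we are done.

Suppose $r<e$. Then $\dd_{k_r}\subseteq\dd'_{k_r}=f'S_{k_r-r}$, and equality
holds since both spaces have codimension $r$. For every linear factor $\xi$
of $f'$, the 2-dimensional space $\theta^{-1}(\xi T_1)$ contains a non-zero
linear form in $x,y,z$. The product $\Phi$ of these $r$ linear forms satisfies
$\Phi z^{k_r-r}\in I(\theta,\dd)$, a contradiction.
\end{proof}

\section{Construction of the Order Ideal}

We start from the following infinite order ideals in $K[w,x,y]$, where $i$ and
$j$ range over the non-negative integers:
\begin{gather*}
E_1=\{y^j\},\qquad E_2=\{y^j\}\cup\{xy^j\}\cup\{w\},\\
E_r=\{x^iy^j\mid i\le r-2\}\cup\{wy^j\}\cup
\{x^{r-1}y^j\mid j\le\tbinom{r-1}2\}\qquad(3\le r\le e).
\end{gather*}
Let $E_r^{(k)}$ be the set of the terms $mz^{k-\deg m}$ with $m\in E_r$ and
$\deg m\le k$. For $k\ge d-1\ge\binom e2$, it has $r(k+1)$ elements.

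Let $\theta_1$ be the frame given by
$$z\mapsto su+tv,\qquad y\mapsto tv,\qquad x\mapsto sv+tu,\qquad w\mapsto tu.$$
We choose general elements $\tau_1,\dots,\tau_e\in K^*$ and let
$\rho_i:P\to T$ be $\theta_1$ followed by the substitution
$(s,t)\mapsto(1,\tau_i)$. Geometrically, these maps are the restrictions to
$e$ skew lines on the quadric.

\begin{lemma}\label{lines}
For $r\le e$ and $k\ge d-1$, the map $(\rho_1,\dots,\rho_r)$ sends
$E_r^{(k)}$ to a basis of $(T_k)^r$.
\end{lemma}

\begin{proof}
The case $r=1$ is clear, so let $r\ge2$. We set $z=1$ and use $y$ as a
coordinate on each line. On the $i$-th line we then have
$$x=\tau_i(1-y)+y/\tau_i,\qquad w=\tau_i(1-y).$$
By the count above, it suffices to show that $E_r$ is a $K$-basis of $K[y]^r$.

For $i\ne j$, the values of $x$ on the lines $i$ and $j$ agree if and only if
$\tau_i\tau_j(1-y)=y$. For a given $y\in K$ this happens for at most one pair
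$\{i,j\}$, and then the two values of $w$ are different. Hence
$1,x,\dots,x^{r-1},w$ span $K^r$ at every $y\in K$. So they generate the
$K[y]$-module $K[y]^r$.

Let $r\ge3$. The determinant of the vectors $1,x,\dots,x^{r-2},w$ has degree
at most $\binom{r-1}2+1$. Its coefficient in this degree is obtained by
evaluating the functions $1,\ \tau^{-1}-\tau,\ \dots,\ (\tau^{-1}-\tau)^{r-2}$
and $-\tau$ at $\tau_1,\dots,\tau_r$. These functions are linearly
independent, because all but the last are invariant under
$\tau\mapsto-\tau^{-1}$. Hence the coefficient is non-zero. Therefore
$1,x,\dots,x^{r-2},w$ generate a free submodule whose quotient has dimension
$\binom{r-1}2+1$ and is generated by $x^{r-1}$. This is the claim. For $r=2$
we argue in the same way with the vectors $1,x$, whose determinant has degree
one, and the generator $w$.
\end{proof}

Let $f_1=\prod_i(t-\tau_is)$ and $J=I(\theta_1,(f_1))=\bigcap_i\ker\rho_i$.
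We order terms first by degree, then by the weights $(2e-3,2,0,0)$ for
$(w,x,y,z)$, and then lexicographically with $w>x>y>z$. For this term ordering
$E_e^{(d-1)}$ is an initial segment of the terms of degree $d-1$. By the
lemma, it is the set of all terms of this degree outside the leading term
ideal of $J$.

\begin{definition}\label{defO}
We define $\OO=\bigcup_{k=0}^\sigma\OO_k$ as follows.
\begin{enumerate}
\item[(a)] For $k\le d-1$, let $\OO_k$ be the set of terms of degree $k$
outside the leading term ideal of $J$. Thus $\OO_{d-1}=E_e^{(d-1)}$.
\item[(b)] For $k=k_r$ with $1\le r\le e-1$, let
$\OO_k=\big(E_r^{(k)}\setminus\{\omega_r\}\big)\cup\{x^rz^{k-r}\}$, where
$$\omega_1=y^k,\quad\omega_2=xy^{k-1},\quad\omega_3=wy^{k-1},\quad
\omega_r=x^{r-2}y^{k-r+2}\ \ (r\ge4).$$
\end{enumerate}
\end{definition}

\begin{remark}\label{props}
The following properties are read off from the definition.
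\begin{enumerate}
\item[(a)] The set $\OO$ is an order ideal. Indeed, setting $z=1$ in
$\OO_{k_r}$ gives a set closed under forming divisors, and for $r<e$ the set
$E_r\cup\{x^r\}$ is contained in $E_{r+1}$ and does not contain
$\omega_{r+1}$ (when $r+1<e$). So the divisors of degree $k_r-1=k_{r+1}$ of
the terms in $\OO_{k_r}$ lie in $\OO_{k_{r+1}}$.
\item[(b)] For $r<e$, the set $\OO_{k_r}$ contains $mz^{k_r-r}$ for every term
$m\in K[x,y,z]_r$.
\item[(c)] No term of $\OO_{d-1}$ is divisible by $w^2$ or by $wx$.
\item[(d)] For $k=k_3=\sigma-2$, the set $\OO_k$ consists of all terms in
$K[y,z]_k$, $xK[y,z]_{k-1}$ and $wK[y,z]_{k-1}$ except $wy^{k-1}$, together
with $x^2z^{k-2}$, $x^2yz^{k-3}$ and $x^3z^{k-3}$.
\item[(e)] Call a linear substitution {\bf triangular} if it adds to each of
$w,x,y,z$ a linear combination of the later ones. Over any coefficient ring,
triangular substitutions preserve the spans of $\OO_{d-1}$ and of
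$\OO_{\sigma-2}$.
\end{enumerate}
\end{remark}

\begin{proposition}\label{nonempty}
The order ideal $\OO$ is a basis modulo the general Segre ideal.
\end{proposition}

\begin{proof}
The triples $(\theta,f,g)$ form an irreducible variety and the condition is
open. So it suffices to find, for each $k$, one Segre ideal $I$ such that
$\OO_k$ is a basis of $(P/I)_k$. For $k\le d-1$ we take any
$I(\theta_1,(f_1,g))$. Now let $k=k_r$ with $1\le r\le e-1$.

For $\gamma_1,\dots,\gamma_e\in K^*$ we consider the functional
$\Lambda(F)=\sum_j\gamma_jF(1,\tau_j)$ on $S_\sigma$ and its Gorenstein ideal
$\dd$, as in the proof of Lemma~\ref{recognize}. This ideal contains $f_1$
and, by interpolation, no non-zero form of smaller degree. So
$I=I(\theta_1,\dd)$ is a Segre ideal. Let $\psi_1,\dots,\psi_r$ be the basis
of $S_{r-1}$ with $\psi_i(1,\tau_j)=\delta_{ij}$ for $j\le r$. Then $I_k$ is
the kernel of
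$$P_k\longrightarrow(T_k)^r,\qquad
F\longmapsto\Big(\sum_{j=1}^e\gamma_j\psi_i(1,\tau_j)\rho_j(F)\Big)_{i=1,\dots,r}.$$
The determinant of the images of the terms in $\OO_k$ is a polynomial in the
$\gamma_j$, and we have to show that it is not zero. For this we may put
$\gamma_{r+1}=1$ and $\gamma_j=0$ for $j>r+1$. After dividing the $i$-th
component by $\gamma_i$, the map becomes
$F\mapsto(\rho_i(F)+\varepsilon_i\rho_{r+1}(F))_i$ with independent parameters
$\varepsilon_i=\psi_i(1,\tau_{r+1})/\gamma_i$. We show that the determinant has
a non-zero linear part in $\varepsilon_1,\dots,\varepsilon_r$.

Let $\Phi=\prod_{j\le r}\big(x-\tau_j(z-y)-y/\tau_j\big)$, so that
$\theta_1(\Phi)=\prod_{j\le r}(t-\tau_js)(u-v/\tau_j)$. By
Remark~\ref{props}.b, replacing $x^rz^{k-r}$ by $\Phi z^{k-r}$ does not change
the determinant. The image of $\Phi z^{k-r}$ is $(\varepsilon_iG)_i$, where
$G=\rho_{r+1}(\Phi z^{k-r})$. Hence the linear part is a non-zero multiple of
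$\lambda((\varepsilon_iG)_i)$, where $\lambda$ is the coordinate belonging to
$\omega_r$ in the basis of $(T_k)^r$ given by Lemma~\ref{lines}.

The functional $\lambda$ vanishes on the image of $zE_r^{(k-1)}$. By
Lemma~\ref{lines}, this image spans $\bigoplus_i(u+\tau_iv)T_{k-1}$. Therefore
$\lambda((G_i)_i)=\sum_i\lambda_iG_i(-\tau_i,1)$ with constants $\lambda_i$
which are not all zero. Finally, $G$ is a non-zero multiple of
$(u+\tau_{r+1}v)^{k-r}\prod_{j\le r}(u-v/\tau_j)$. So $G(-\tau_i,1)\ne0$ for
all $i\le r$, and the linear part is not zero.
\end{proof}

\section{Limits of Segre Ideals}

The goal of this section is the following result.

\begin{theorem}[Closedness of the Segre Locus]\label{closed}
The set $Z\cap\BO$ is closed in $\BO$.
\end{theorem}

Let $I_0$ be a $K$-rational point in the closure of $Z\cap\BO$ in $\BO$. Let
$L$ be the algebraic closure of the field of Laurent series over $K$, with
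valuation $\val$ and valuation ring $\oo$. The residue field of $\oo$ is $K$.
By choosing a curve through $I_0$ whose general point lies in $Z$, we find a
Segre ideal $I=I(\theta,(f,g))$ over $L$ whose $\OO$-border basis has its
coefficients in $\oo$ and reduces to the one of $I_0$. Thus $\OO$ is an
$\oo$-basis modulo $I\cap\oo[w,x,y,z]$. From now on $P,S,T,R$ have
coefficients in $L$, and we identify $P_1$ with $R_1$ via $\theta$.

We may apply a general element of $\GL_4(K)$ to $I$ and $I_0$, because this
keeps $\OO$ a basis modulo $I_0$. If we then perform a triangular substitution
over $\oo$, Remark~\ref{props}.e shows that the following property survives.
\begin{itemize}
\item[$(\ast)$] For $k\in\{d-1,\sigma-2\}$, the set $\OO_k$ is a basis of
$(P/I)_k$, and every form in $\oo[w,x,y,z]_k$ has its coordinates with respect
to this basis in $\oo$.
\end{itemize}
Our first task is to measure the degeneration of the quadric by three numbers.

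\begin{lemma}\label{normal}
After these two coordinate changes, and for suitable bases $s,t$ of $S_1$ and
$u,v$ of $T_1$, we have
$$z=su+tv,\qquad y=\kappa\,tv,\qquad x=\beta(sv+tu),\qquad w=\alpha\,tu$$
with $\alpha,\beta,\kappa\in L^*$. The numbers $A=\val\alpha$, $B=\val\beta$
and $C=\val\kappa$ satisfy $A\ge B\ge0$ and $A\ge C\ge0$. If $\chara K\ne2$,
then also $C\le B$.
\end{lemma}

\begin{proof}
Fix $0\ne\xi\in S_1$, and let $H$ be the Hessian matrix of $Q$. Consider the
following conditions.
\begin{enumerate}
\item[(i)] The coefficient of $w^2$ has the least valuation among the
coefficients of $Q$.
\item[(ii)] The principal minor of $H$ belonging to $w,x$ has the least
valuation among the $2\times2$ minors of $H$.
\item[(iii)] Modulo $\xi T_1$, both $w$ and $x$ are $\oo$-linear combinations
of $y$ and $z$.
\end{enumerate}
For a change of coordinates in $\GL_4(\oo)$, each of them is an open condition
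on its reduction in $\GL_4(K)$, and each can be satisfied. For~(ii), we
diagonalize $Q$ over $\oo$ if $\chara K\ne2$. Otherwise $H$ is alternating,
and we move an entry of least valuation to position $(1,2)$. Hence we may
assume (i)--(iii). They are preserved by triangular substitutions over $\oo$.

By~(ii) and Cramer's rule, we can add $\oo$-linear combinations of $y,z$ to
$w$ and $x$ so that $Q$ has no terms mixing $w,x$ with $y,z$. Then
$Q=\eta_+\eta_--\zeta_+\zeta_-$ with linearly independent linear forms
$\eta_\pm\in L[w,x]$ and $\zeta_\pm\in L[y,z]$. By~(i), both $\eta_\pm$ are
scalar multiples of forms in $w+\oo x$. After replacing $z$ by $z+\lambda y$
with a general $\lambda\in K$, which we regard as part of the first coordinate
change, both $\zeta_\pm$ are scalar multiples of forms in $y+\oo z$. A further
triangular substitution makes $\eta_-$ proportional to $w$ and $\zeta_-$
proportional to $y$. Rescaling $Q$ and the four forms, we get
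$$z=\zeta_++\zeta_-,\qquad y=\kappa\zeta_-,\qquad x=\beta(\eta_++\eta_-),
\qquad w=\alpha\eta_-.$$
The relation $\zeta_+\zeta_-=\eta_+\eta_-$ holds in the factorial ring
$L[s,t,u,v]$. Hence, for suitable bases, we have
\begin{equation}\label{four}
\zeta_+=su,\qquad\zeta_-=tv,\qquad\eta_+=sv,\qquad\eta_-=tu.
\end{equation}

It remains to check the inequalities. We have
$$Q=\frac w\alpha\Big(\frac x\beta-\frac w\alpha\Big)
-\frac y\kappa\Big(z-\frac y\kappa\Big).$$
The shape of $\eta_+$ and $\zeta_+$ gives $A\ge B$ and $C\ge0$, and~(i) gives
$A\ge C$. By~(iii), the forms $y,z$ are independent modulo $\xi T_1$, so we
may write $\xi=t-\tau s$ with $\tau\in L^*$. Modulo $\xi T_1$ we have
$x\equiv\beta\tau z+\beta(\tau^{-1}-\tau)\kappa^{-1}y$. Thus $\beta\tau$ and
$\beta\tau^{-1}$ lie in $\oo$, and hence $B\ge0$. Finally, the principal
minors of $H$ belonging to $w,x$ and to $w,y$ are $-(\alpha\beta)^{-2}$ and
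$-4(\alpha\kappa)^{-2}$. So~(ii) yields $C\le B$ if $\chara K\ne2$.
\end{proof}

The shape of $\OO$ in degree $d-1$ bounds $A$ from below.

\begin{lemma}\label{lower}
\begin{enumerate}
\item[(a)] We have $A\ge16B$.
\item[(b)] If $\chara K=2$ and $C>B$, then $A\ge18(B+C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=d-1$. By $(\ast)$ and Remark~\ref{props}.c, the ideal $I$ contains a
form
\begin{equation}\label{F}
F=wxz^{k-2}-w\,p(y,z)-q(x,y,z)
\end{equation}
with coefficients in $\oo$. Since $k<d$, its image in $L[s,t,u,v]$ is
divisible by $f$.

First we prove~(a). Suppose that at least $19$ of the $e\ge37$ zeros $(s:t)$
of $f$, counted with multiplicity, satisfy $\val t\ge\val s$. We put $s=u=1$.
Then $w,x,y,z$, and therefore $F$, lie in $\oo[tv,\beta t,\beta v]$. So the
coefficient of $t^jv^i$ in $F=\sum_iF_i(t)v^i$ has valuation at least
$|j-i|\,B$. Modulo $tv$ we have
$$F\equiv\alpha\beta t^2-\alpha p(0,1)\,t-q(\beta(t+v),0,1).$$
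Thus the coefficients of $t^2$ and $v^2$ differ by $\alpha\beta$. Hence, for
some $i\in\{0,2\}$, the least valuation of a coefficient of $F_i$ is at most
$A+B$. The polynomial $F_i$ is divisible by $f(1,t)$, so it has at least $19$
zeros in $\oo$. By Gauss's lemma, the least valuation is attained at the
coefficient of some $t^j$ with $j\ge19$. This gives $17B\le A+B$.

Otherwise, at least $19$ zeros satisfy $\val s\ge\val t$. Then we put $t=v=1$
and argue in the same way in $\oo[su,\beta s,\beta u]$. Here
$F\equiv\alpha\beta u^2-\alpha p(\kappa,1)u-q(\beta(s+u),\kappa,1)$
modulo $su$.

Now we prove~(b). The substitution $y'=y+\kappa z$, $x'=x+\beta z$,
$w'=w+(\alpha/\kappa)y'$ is triangular over $\oo$. So we may take $F$ of the
form~\eqref{F} in $w',x',y',z$. Let $\varepsilon^2=\kappa/\beta$, and write
$t=s+\varepsilon t'$ and $v=u+\varepsilon v'$. In characteristic two we find
$$(w',x',y',z)=\varepsilon\cdot
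(\alpha\hat w,\ \beta\varepsilon\hat x,\ \beta\varepsilon\hat y,\ \hat z),$$
where $\hat w=t'u$, $\hat x=t'v'$, $\hat y=su$ and
$\hat z=t'u+sv'+\varepsilon t'v'$. We have $\val\varepsilon>0$, and
$M=\val(\beta\varepsilon)=\frac12(B+C)$ satisfies $0<M<C\le A$.

Expand $\varepsilon^{-k}F$ in $\hat w,\hat x,\hat y,\hat z$. The coefficient
of $\hat w\hat x\hat z^{k-2}$ has valuation $A+M$, and a term of degree $j$ in
$\hat w,\hat x,\hat y$ has a coefficient of valuation at least $jM$. We divide
by a coefficient of least valuation and reduce to $K[s,t',u,v']$. The
reductions of $\hat w,\hat x,\hat y,\hat z$ are a basis of the bilinear forms,
and their relation $\hat w^2+\hat w\hat z+\hat x\hat y=0$ is monic in
$\hat w$. As $F$ has degree one in $\hat w$, the result is non-zero. It has
bidegree $(k,k)$ and is divisible by $(t'u+sv')^{k-j}$ for some $j\le1+A/M$.
By Gauss's lemma it is also divisible by a non-zero form of degree $e$ in
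$s,t'$. Since $t'u+sv'$ is irreducible, we get $e\le j$. Hence
$A\ge(e-1)M\ge18(B+C)$.
\end{proof}

The shape of $\OO$ in degree $\sigma-2$ bounds $A$ from above. The idea is
that rewriting the multiples of $x^2$ as multiples of $w$ is described by a
band matrix whose two outer diagonals are inverse to each other. They cannot
both be small.

\begin{lemma}\label{upper}
We have $A\le2B+13C$.
\end{lemma}

\begin{proof}
Let $k=\sigma-2$, let $V_n=L[y,z]_n$, and let $\zeta_\pm,\eta_\pm$ be as
in~\eqref{four}. We use the bases $m_p=\zeta_+^p\zeta_-^{k-2-p}$ of $V_{k-2}$
and $n_p=\zeta_+^p\zeta_-^{k-1-p}$ of $V_{k-1}$.

\smallskip\noindent{\it Step 1: The band matrix.}
Let $a_j$ be the class of $s^jt^{k-j}$ in the 3-dimensional space $D_k$, and
let $\delta_i=\det(a_{i-1},a_i,a_{i+1})$ for $1\le i\le k-1$. Write $[j,i]$
for $a_j\otimes u^iv^{k-i}\in(P/I)_k$. Then $[i,i]$ lies in the image of $V_k$,
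and
\begin{gather*}
\eta_+n_p=[p+1,p],\qquad\eta_-n_p=[p,p+1],\\
\eta_+^2m_p=[p+2,p],\qquad\eta_-^2m_p=[p,p+2].
\end{gather*}
So the $3k+1$ elements $[j,i]$ with $|j-i|\le1$ span the image of
$V_k+xV_{k-1}+wV_{k-1}$. By Remark~\ref{props}.d, this image has dimension at
least $3k$. Hence at most one $\delta_i$ is zero.

Let $\Pi$ be the set of all $p\in\{1,\dots,k-3\}$ with
$\delta_p\delta_{p+1}\delta_{p+2}\ne0$, and write
$\lambda_p=\delta_{p+1}/\delta_p$. For $p\in\Pi$, Cramer's rule gives
$$a_{p+2}\in\lambda_pa_{p-1}+La_p+La_{p+1},\qquad
a_p\in\lambda_{p+1}^{-1}a_{p+3}+La_{p+1}+La_{p+2}.$$
We insert the first relation into $[p+2,p]$ and the second into $[p,p+2]$, and
we use $x^2\equiv\beta^2(\eta_+^2+\eta_-^2+2\zeta_+\zeta_-)$ modulo $Q$,
$\eta_-=w/\alpha$ and $\eta_+=x/\beta-w/\alpha$. This yields a linear map
$\Psi:\bigoplus_{p\in\Pi}Lm_p\to V_{k-1}$ such that
\begin{gather}
x^2m\equiv\frac{\beta^2}\alpha\,w\,\Psi(m)\pmod{I_k+V_k+xV_{k-1}},\label{rewrite}\\
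\Psi(m_p)\in\lambda_pn_{p-1}+Ln_p+Ln_{p+1}-\lambda_{p+1}^{-1}n_{p+2}.\label{band}
\end{gather}
Let $\ell(m)$ be the coefficient of $y^{k-1}$ in $\Psi(m)$, and let
$W=\ker\ell$. For $m\in W$, formula~\eqref{rewrite} describes the expansion of
$x^2m$ in the basis $\OO_k$. So $(\ast)$ implies that
\begin{equation}\label{integral}
(\beta^2/\alpha)\,\Psi\ \text{ maps }\ W\cap\oo[y,z]\ \text{ into }\ \oo[y,z].
\end{equation}

\smallskip\noindent{\it Step 2: A large minor.}
For $\omega\in\bigwedge^jV_n$, let $\val_0(\omega)$ be the least valuation of
its coordinates with respect to the wedge products of terms in
$\zeta_+,\zeta_-$. Define $\val_1(\omega)$ in the same way using terms in
$y,z$. We also write $\Psi$ for the exterior powers of $\Psi$.

Choose $p_0\in\Pi$ such that $\val\ell(m_{p_0})$ is minimal. For every
$p\in\Pi$ there is then an element $m'_p\in W\cap(m_p+\oo\,m_{p_0})$. Let
$$\Sigma=\{p\mid p-1\in\Pi,\ p\in\Pi\}\setminus\{p_0-2,\dots,p_0+3\}.$$
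Of the $k-4$ numbers $2,\dots,k-3$, a vanishing $\delta_i$ excludes at most
four, and $p_0$ excludes at most six. Thus $j=\#\Sigma\ge k-14>0$.

For $p\in\Sigma$, neither $n_{p-1}$ nor $n_{p+1}$ occurs in $\Psi(m_{p_0})$.
By~\eqref{band}, the coefficient of $\bigwedge_{p\in\Sigma}n_{p-1}$ in
$\Psi(\bigwedge_{p\in\Sigma}m'_p)$ is therefore a triangular determinant, equal
to $\prod_{p\in\Sigma}\lambda_p$. Likewise, the coefficient of
$\bigwedge_{p\in\Sigma}n_{p+1}$ in $\Psi(\bigwedge_{p\in\Sigma}m'_{p-1})$ is
$\pm\prod_{p\in\Sigma}\lambda_p^{-1}$. One of the two has non-positive
valuation. So there exists $\omega\in\bigwedge^jW$ with
$$\val_0(\omega)\ge0\qquad\text{and}\qquad\val_0(\Psi\omega)\le0.$$

\smallskip\noindent{\it Step 3: Comparing the two valuations.}
The terms in $\zeta_+,\zeta_-$ span the same $\oo$-module as the terms in
$y/\kappa,z$. A sum of $j$ distinct numbers in $\{0,\dots,n\}$ lies between
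$\binom j2$ and $jn-\binom j2$. Hence, on $\bigwedge^jV_n$, we have
$$\val_1+\tbinom j2C\ \le\ \val_0\ \le\ \val_1+\big(jn-\tbinom j2\big)C.$$
As $W\cap\oo[y,z]$ is a direct summand of $\oo[y,z]_{k-2}$, it follows
from~\eqref{integral} that $\val_1(\Psi\omega)\ge\val_1(\omega)+j(A-2B)$.
Altogether we obtain
$$0\ \ge\ \val_0(\Psi\omega)\ \ge\ j(A-2B)+\val_1(\omega)+\tbinom j2C
\ \ge\ j(A-2B)-j(k-1-j)\,C.$$
Since $k-1-j\le13$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
If $C>B$, then $\chara K=2$, and Lemmas~\ref{lower}.b and~\ref{upper} give
$18(B+C)\le2B+13C$, which is impossible. Hence $C\le B$, and
$16B\le A\le15B$. We conclude that $A=B=C=0$.

Thus $\theta$ identifies the $\oo$-span of $w,x,y,z$ with the $\oo$-span of
$su,sv,tu,tv$, and it reduces to a frame over $K$. The ideal
$(f,g)\cap\oo[s,t]$ reduces to a homogeneous ideal $\dd_0\subset K[s,t]$ with
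the same Hilbert function as $(f,g)$. After undoing the triangular
substitution, we get $I_0=I(\theta_0,\dd_0)$ for some frame $\theta_0$. Since
$\OO$ is a basis modulo $I_0$, Remark~\ref{props}.b shows that
Lemma~\ref{recognize} applies. So $I_0$ is a Segre ideal.
\end{proof}

\section{A Second Connected Component}

Write $\OO=\{t_1,\dots,t_\mu\}$, let $b_1,\dots,b_\nu$ be its border terms,
and let $c_{ij}$ be the coordinates on $\BO$, so that the border basis of a
point consists of the polynomials $b_j-\sum_ic_{ij}t_i$. The scaling action of
$\mathbb G_m$ on $\BO$ corresponds to the grading
$\deg c_{ij}=\deg t_i-\deg b_j$. At a homogeneous ideal $I$, the differential
of $c_{ij}$ is a functional on the part of this degree of the tangent space
$\Hom_P(I,P/I)$.

Let $\BO^+$ be the closed subscheme on which all coordinates of negative
degree vanish, and let $\BO^{\rm hom}$ be the one on which all coordinates of
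non-zero degree vanish. Passing to the limit under $\mathbb G_m$ defines a
retraction $\pi:\BO^+\to\BO^{\rm hom}$. The ideals in $\BO^+$ are supported at
the origin, because their multiplication matrices raise degrees. Translations
preserve the span of $\OO$, so $\mathbb A^4$ acts on $\BO$. We write this
action additively.

\begin{theorem}[The Segre Component]\label{component}
Let $\OO$ be the order ideal of Definition~\ref{defO}, let $Y=Z\cap\BO$, and
let $Y^+=\pi^{-1}(Y)$.
\begin{enumerate}
\item[(a)] The set $Y$ is a connected component of $\BO^{\rm hom}$. It is
smooth and irreducible of dimension $2e+8$.
\item[(b)] The morphism $\Gamma:\mathbb A^4\times Y^+\to\BO$ given by
$(p,I)\mapsto p+I$ is an isomorphism onto a connected component of $\BO$.
\item[(c)] This component does not contain the monomial point and does not
meet the principal component $\CO$.
\end{enumerate}
\end{theorem}

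\begin{proof}
By Proposition~\ref{nonempty} and Theorem~\ref{closed}, the set $Y$ is a
non-empty irreducible closed subset of $\BO^{\rm hom}$ of dimension at least
$2e+8$. By Proposition~\ref{tangent}.c, the tangent space of $\BO^{\rm hom}$
at each point of $Y$ has dimension at most $2e+8$. So $\BO^{\rm hom}$ is smooth
at these points and agrees with $Y$ near them. This proves~(a). In particular,
$Y^+$ is an open and closed subscheme of $\BO^+$. It is connected, since each
of its points is joined to $Y$ by the closure of its $\mathbb G_m$-orbit.

Next we prove~(b). The ideal $p+I$ is supported at $p$, so $\Gamma$ is
injective. The map $(p,I)\mapsto(p,p+I)$ is a closed immersion into
$\mathbb A^4\times\BO$. Its image lies in the support of the universal family,
which is finite over $\BO$. Hence the image of $\Gamma$ is closed. It remains
to show that $\Gamma$ is \'etale, for then it is an open immersion.

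Let $I\in Y$. By Proposition~\ref{tangent}.b, there are four coordinates
$\phi=(\phi_1,\dots,\phi_4)$ of degree $-1$ whose differentials form a basis
of the dual of $\Hom_P(I,P/I)_{-1}$, and this space is the tangent space to
the orbit of $I$ under translations. So the endomorphism
$(p,I')\mapsto(\phi(-p+I'),I')$ of $\mathbb A^4\times\BO$ is \'etale at
$(0,I)$. Let $X\subset\BO$ be the subscheme defined by $\phi=0$. By base
change to $\{0\}\times\BO$, the translation map $\mathbb A^4\times X\to\BO$ is
\'etale at $(0,I)$.

Let $\mathfrak n$ be the maximal ideal of $I$ in the graded coordinate ring of
$X$. By Proposition~\ref{tangent}.a and the choice of $\phi$, the space
$\mathfrak n/\mathfrak n^2$ lives in non-negative degrees. The same is then
true for every $\mathfrak n^i/\mathfrak n^{i+1}$. So each homogeneous function
of negative degree lies in $\bigcap_i\mathfrak n^i$ and vanishes on $X$ near
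$I$. Since $\BO^+\subseteq X$, these two schemes agree near $I$. Thus $\Gamma$
is \'etale along $\{0\}\times Y$. Its \'etale locus is open and stable under
translations and under $\mathbb G_m$, and every point of $Y^+$ has a limit in
$Y$. Hence $\Gamma$ is \'etale everywhere.

Finally we prove~(c). A homogeneous ideal in the image of $\Gamma$ lies in
$Y$, so its part of degree two is spanned by a smooth quadric. Such an ideal
is not monomial. The principal component is irreducible and contains the
monomial point (see~\cite[Sections~3 and~4]{KR2}). So it lies in a different
connected component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be arbitrary, and construct $\OO$ over its algebraic closure. The
scheme $\BO$ over $K$ has a $K$-rational point, namely the monomial point. If
it were connected, it would therefore be geometrically connected, in
contradiction to Theorem~\ref{component}. This settles the case $n=4$.

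For $n>4$ we use the same order ideal. An ideal modulo which $\OO$ is a basis
is given by its intersection with $K[w,x,y,z]$ and by the residue classes of
the other $n-4$ indeterminates, which can be chosen freely. So the border
basis scheme is the product of the previous one with $\mathbb A^{(n-4)\mu}$,
and it is disconnected as well.
\end{proof}

In terms of flat families, the result reads as follows.

\begin{corollary}
Let $I$ be a Segre ideal which has an $\OO$-border basis. No flat family of
$\OO$-border bases over a connected base has among its fibers both $I$ and the
border term ideal, or both $I$ and a smoothable ideal.
\end{corollary}

\begin{proof}
Such a family defines a morphism from its base to $\BO$. The image lies in the
connected component of $I$, so Theorem~\ref{component}.c applies.
\end{proof}

We end with the case that is left open.

\begin{remark}\label{three}
We do not know whether all border basis schemes in three indeterminates are
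connected. A counterexample would have a connected component consisting
entirely of non-smoothable ideals, and hence a non-principal irreducible
component which is closed off from the principal one. At present the
reducibility of $\Hilb^\mu(\mathbb A^3)$ for large $\mu$ is known only through
dimension counts, and no non-principal component has been identified (see the
introduction of~\cite{S}).
\end{remark}

\end{document}
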